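\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wdiam}{\operatorname{wdiam}}
\newcommand{\clamp}{\operatorname{clamp}}
\newcommand{\Grow}{\textnormal{\textsc{Grow}}}
\newcommand{\Layer}{\textnormal{\textsc{Layer}}}
\newcommand{\Solve}{\textnormal{\textsc{Solve}}}
\newcommand{\Gaux}{\widehat G}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\title{Boundary Repair for Faster\\
Deterministic Negative-Weight Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

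\begin{document}
\maketitle
\begin{abstract}
We show that single-source shortest paths in a directed graph whose integer edge weights are bounded below by $-W$ can be computed deterministically in time
\[
 \OO(m\log n\,(\log\log n)^2\log(nW)).
\]
This is faster than Duong's deterministic algorithm by a factor of $\Omega(\log n/(\log\log n)^2)$. It matches the best randomized bound when $m=\OO(n)$ and is within a factor $\OO(\log\log n)$ of that bound in general.
\end{abstract}

\section{Introduction}

Shortest paths from one source can be found in near-linear time even when the integer edge weights may be negative. The first such algorithm, due to Bernstein, Nanongkai, and Wulff-Nilsen~\cite{BNWN25}, runs a randomized low-diameter decomposition inside a scaling loop. After improvements by Bringmann, Cassis, and Fischer~\cite{BCF23} and by Li, Mowry, and Rao~\cite{LMR26}, the best randomized bound stands at $\OO((m+n\log\log n)\log n\log\log n\log(nW))$.

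Deterministic algorithms have remained slower by logarithmic factors. Haeupler, Jiang, and Saranurak~\cite{HJS26} achieved $\OO(m\log^8 n\log(nW))$ time with path covers. Independently, Li~\cite{Li26} achieved $\OO((m+n\log\log n)\log^3n\log(nW))$ time with padded decompositions. Duong~\cite{Duo26} lowered this to $\OO((m+n\log\log n)\log^2n\log(nW))$, the best deterministic bound that we know of. We remove almost all of the remaining gap.

All running times are for a word RAM whose words can hold a vertex name or an edge weight.

\begin{theorem}\label{thm:main}
Consider a directed graph with $n$ vertices and $m\ge n-1$ edges, whose weights are integers no smaller than $-W$ for some $W\ge1$. Shortest paths from a given source, or else a cycle of negative weight, can be found deterministically in time
\[
 \OO(m\log n\,(\log\log n)^2\log(nW)).
\]
\end{theorem}

For $m=\OO(n)$, this improves on~\cite{Duo26} by a factor of $\log n/\log\log n$ and equals the randomized bound of~\cite{LMR26}. On denser graphs it does not reach the randomized bound: the ratio between the two is $\Theta(\min\{m/n,\log\log n\})$.

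\subsection{Techniques}

The algorithms of~\cite{Li26,Duo26} split a graph into overlapping pieces, solve the pieces recursively, and merge the solutions. A merge needs one pass over the graph for each time that a walk of length $d$, the current distance scale, can cross an overlap. Overlaps compound over $\Theta(\log n)$ levels of recursion, so each may contain only about a $1/\log n$ fraction of the graph. This limits their width to about $d/\log n$ and makes every merge cost about $\log n$ passes.

Our main idea is to recurse on a thin overlap and then widen it without further recursion. Consider a single cut in a graph of size $M$, placed so that the strip of width $\eps d$ around it has size about $\eps M$. Suppose that both sides of the cut and this strip have been solved. We can then solve the strip of width $2\eps d$ by a merge. That merge needs $\OO(1/\eps)$ passes, but each pass covers only $\OO(\eps M)$ vertices and edges, so it costs $\OO(M)$. Starting from $\eps=1/\mathrm{polylog}\,n$, we reach width $\Omega(d)$ after $\OO(\log\log n)$ doublings, and a constant number of passes finishes the graph. When there are many cuts, we solve the union of their strips as a single set. We call this procedure \emph{boundary repair}.

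To find the cuts we use Seymour's tradeoff~\cite{Sey95}, as do~\cite{LMR26,Duo26}: a ball of size $M/2^t$ makes $t$ units of progress, so its boundary may be $t$ times as expensive. There are $\OO(\log\log n)$ doubly exponential size classes. They share the available radius, which accounts for the second factor of $\log\log n$. Boundary repair needs a common width for all cuts, and we cannot afford to search for the large balls first. We therefore grow each ball in a graph from which only balls of the same or a larger size class have been deleted. Each ball is given a light shell at all narrower widths simultaneously, by a discrete form of Riesz's rising sun argument. Once one class has collected enough mass, we adopt its width and discard the classes of smaller balls.

Finally, all passes of a merge after a preliminary one have keys in a range of linear size. They can use Dial's buckets~\cite{Dia69}, which removes the $n\log\log n$ term from the bound.

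The surrounding framework is taken from earlier work. The shifted and clipped weights come from~\cite{BNWN25}, and the use of weak diameter as a progress measure from~\cite{FHL+25}. The interleaved searches and the division into a light and a heavy case follow Li~\cite{Li26}. Ordered covers, their refinement, and the accounting function follow Duong~\cite{Duo26}.

\subsection{Related work}

\paragraph{Scaling.} Before~\cite{BNWN25}, the standard combinatorial algorithms for integer weights were the scaling algorithms of Gabow and Tarjan~\cite{GT89} and Goldberg~\cite{Gol95}, with running times $\OO(m\sqrt n\log(nW))$ and $\OO(m\sqrt n\log W)$. Our outer loop is a version of Goldberg's.

\paragraph{Strongly polynomial algorithms.} For real weights, Fineman~\cite{Fin24} was the first to beat the $\OO(mn)$ time of Bellman--Ford. Later work reached $n^{2+o(1)}$ time~\cite{KS26,LLZ26}, and Hair, Li, Li, and Zhang~\cite{HLLZ26} gave a randomized $m^{1+o(1)}$-time algorithm. These bounds do not depend on $W$, but they are not near-linear.

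\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and reduces the problem to small weights. Section~\ref{sec:merge} gives the merge. Section~\ref{sec:decomp} constructs the decomposition and describes boundary repair. Section~\ref{sec:sssp} analyzes the recursion and proves Theorem~\ref{thm:main}.

\section{Framework and preliminaries}\label{sec:prelim}

\subsection{Overview}

Each of $\OO(\log(nW))$ scaling steps asks for a potential that makes certain small integer weights nonnegative. We find this potential recursively. A vertex set is divided into disjoint parts, and one more small child covers the boundaries between them. After the children have been solved, $\OO(\log\log n)$ merges extend the solution of that child to the whole set. A merge that fails leads to a negative cycle. The time spent on a recursive instance is $\OO((\log\log n)^2)$ times the amount by which it lowers an accounting function, whose initial value is $\OO(m\log n)$.

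\subsection{Graphs and potentials}

The input is $G=(V,E)$ with weights $w$. Logarithms have base two, and $n$ is larger than a suitable constant. In $\OO(m)$ time we report a negative loop if there is one, delete all other loops, and keep only the lightest edge of each parallel family. Thus $G$ has no loops and $|E|\le n^2$.

Cycles are simple, while walks may repeat vertices. We write $|P|$ for the number of edges of a walk $P$. \emph{Cycle erasure} decomposes a walk, in linear time, into cycles and a simple path with the same endpoints.

In a graph $F$ with nonnegative weights, $B_F^+(s,r)$ is the set of vertices at distance at most $r$ from $s$, and $B_F^-(s,r)$ is the set of vertices at distance at most $r$ to $s$. For $S\subseteq V(F)$, put $\wdiam_F(S)=\max_{u,v\in S}\dist_F(u,v)$.

A potential $\phi$ is \emph{valid} for weights $c$ if every \emph{reduced weight} $c(u,v)+\phi(u)-\phi(v)$ is nonnegative. Reduced weights have the same shortest paths and the same cycle weights as $c$.

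\subsection{Scaling and priority queues}

A \emph{scaling step} receives integer weights $a:E\to[-3,3n]$. It must return a cycle of negative $a$-weight, or an integer potential with values in $[-2n,0]$ that is valid for $a+1$. The following reduction is standard~\cite{Gol95,BNWN25}; we include a proof because we need the weights to be small.

\begin{lemma}[Scaling]\label{lem:scaling}
The problem in Theorem~\ref{thm:main} can be solved with $\OO(\log(nW))$ scaling steps and $\OO(m\log(nW))$ additional time.
\end{lemma}
\begin{proof}
Let $k=\lceil\log((n+1)W)\rceil$ and $w_i=\lceil(n+1)w/2^i\rceil$. For $i=k,\ldots,0$, we compute an integer potential $\pi_i$ valid for $w_i+1$. We may take $\pi_k=0$.

Given $\pi_{i+1}$, let $a'$ be $w_i$ reduced by $2\pi_{i+1}$. Since $w_i\ge2w_{i+1}-1$, we have $a'\ge-3$. Run a scaling step on $a=\min\{a',3n\}$. If it returns a potential $\phi$, set $\pi_i=2\pi_{i+1}+\phi$. If it returns a cycle $C$, then no edge of $C$ has $a$-weight $3n$, because the other edges weigh at least $-3(n-1)$ in total. Hence $(n+1)w(C)/2^i\le w_i(C)=a(C)<0$, and we output $C$.

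At the end, $\pi_0$ is valid for $(n+1)w+1$. Every cycle $C$ then has $(n+1)w(C)+|C|\ge0$, so $w(C)\ge0$. One run of Dijkstra's algorithm with a binary heap finds paths minimizing $(n+1)w(P)+|P|$. Since simple paths have fewer than $n$ edges, these paths also minimize $w(P)$.
\end{proof}

For the rest of the paper we consider one scaling step, and put
\[
 c=a+1\ge-2,\qquad \ell=\max\{c,0\},\qquad \bar G=(V,E,\ell).
\]
The \emph{length} of a walk is its $\ell$-weight. A \emph{solution} for $S\subseteq V$ is an integer potential on $S$, with values in $[-2n,0]$, that is valid for $c$ on $G[S]$. A solution for $S$ restricts to a solution for every subset of $S$. Our goal is a solution for $V$.

We implement Dijkstra's algorithm in two ways. The first uses the following result.

\begin{lemma}[Thorup~\cite{Tho04}]\label{lem:queue}
There is a deterministic word-RAM priority queue that, on at most $N$ integer keys, performs insert, find-min, and decrease-key in constant time and delete in $\OO(\log\log N)$ time.
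\end{lemma}

The second is Dial's~\cite{Dia69}. Suppose that the edge weights are nonnegative integers and that every vertex starts with an integer key in an interval of length $R$. Keys never leave this interval, so an array of buckets scanned once in increasing order serves as the queue. The running time is $\OO(R)$ plus the size of the graph.

\subsection{Mass and accounting}

The \emph{mass} of $S\subseteq V$ is $M(S)=\sum_{v\in S}(1+\deg_G(v))$, where the degree counts edges in both directions. We can construct $G[S]$ in $\OO(M(S))$ time by marking $S$ and filtering adjacency lists. Put
\[
 M_0=M(V)=\OO(m),\qquad \lambda=\lceil\log\log M_0\rceil=\Theta(\log\log n).
\]
By Lemma~\ref{lem:queue}, a Dijkstra search that scans a set $S$ takes $\OO(\lambda M(S))$ time.

An \emph{instance} is a pair $(X,d)$, where $X\subseteq V$ is nonempty and $d$ is an integer with $1\le d\le2|X|$. As in~\cite{Duo26}, we measure the work remaining in an instance by
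\[
 \Psi(X,d)=M(X)\log(d\,M(X))\ge0.
\]
A \emph{$d$-certificate} is either a cycle of negative $c$-weight or a simple path $P$ with $c(P)<0$ and $\ell(P)>d$. Section~\ref{sec:sssp} turns every certificate found by the algorithm into a cycle of negative $a$-weight.

\section{Ordered merge}\label{sec:merge}

This section combines solutions for overlapping sets. It is a variant of Duong's ordered merge~\cite{Duo26} in which the priority queue cost is paid once rather than in every pass.

An \emph{ordered cover} of $S$ is a list $\calY=(Y_1,\ldots,Y_k)$ of subsets whose union is $S$. Empty members are ignored. Its \emph{incidence mass} is $\sum_iM(Y_i)$. A walk $(v_0,\ldots,v_r)$ \emph{follows} $\calY$ if there are indices $i_0\le\cdots\le i_r$ with $v_t\in Y_{i_t}$ for all $t$. The cover is \emph{$\delta$-padded} if every walk in $G[S]$ of length at most $\delta$ follows it. Intersecting every member with a set $S'\subseteq S$ gives a $\delta$-padded cover of $S'$.

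\begin{theorem}[Ordered merge]\label{thm:merge}
Let $d,\delta>0$, and let $\calY$ be a $\delta$-padded ordered cover of $S$ with incidence mass $I=\OO(M_0)$. Given a solution for each member of $\calY$, we can find a solution for $S$ or a $d$-certificate in $G[S]$ in time $\OO(I(d/\delta+\lambda))$.
\end{theorem}

\subsection{Copy graph}

We use an auxiliary graph $\Gaux$, similar to the layered projections of~\cite{HJS26}. It has a vertex $v_i$ for each $i$ and each $v\in Y_i$, and two kinds of edges.
\begin{enumerate}[label=(\roman*)]
\item For each copy $v_i$, a \emph{transfer} of weight $0$ leads to $v_j$, where $j$ is the least index greater than $i$ with $v\in Y_j$.
\item For each copy $u_i$ and each edge $(u,v)$ of $G[S]$, a \emph{connector} of weight $c(u,v)$ leads to $v_j$, where $j$ is the least index at least $i$ with $v\in Y_j$.
\end{enumerate}
An edge is omitted when the index $j$ does not exist. The graph has at most $I$ vertices and at most $I$ edges. It can be built in $\OO(I)$ time by visiting the members in decreasing order and remembering the last copy created for each vertex.

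A walk in $\Gaux$ projects to a walk in $G[S]$ of the same weight. Conversely, every walk that follows $\calY$ is such a projection: from the copy of $v_t$ with index $i_t$, take the connector toward $v_{t+1}$, and then take transfers until the index is $i_{t+1}$.

\begin{lemma}[Potential on the copies]\label{lem:copy}
A valid integer potential $\psi$ on $\Gaux$ with values in $[-2I,0]$ can be computed in $\OO(\lambda I)$ time.
\end{lemma}
\begin{proof}
No edge of $\Gaux$ lowers the index, and the copies with index $i$ induce a copy of $G[Y_i]$. Since each $Y_i$ has a solution, $\Gaux$ has no negative cycle. Let $\psi(z)$ be the least weight of a walk ending at $z$, where the trivial walk is allowed. This potential is valid. Its values lie in $[-2I,0]$ because every edge weighs at least $-2$.

Compute $\psi$ one index at a time, in increasing order. Initialize each copy with index $i$ to the minimum of $0$ and the values offered by its incoming edges from lower indices. Then run Dijkstra's algorithm on $G[Y_i]$, subtracting the given solution for $Y_i$ from the initial values and using the weights reduced by that solution. By Lemma~\ref{lem:queue}, the total time is $\OO(\lambda I)$.
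\end{proof}

\subsection{Sweeps}

Let $\Phi:S\to[-2|S|,0]$ be integer labels. A \emph{sweep} replaces each $\Phi(v)$ by the minimum of $\Phi(u)+c(Q)$ over all projections $Q:u\leadsto v$ of walks in $\Gaux$.

Once $\psi$ is known, a sweep takes $\OO(I)$ time. Give each copy $v_i$ the key $\Phi(v)-\psi(v_i)\in[-2I,2I]$, and run Dial's algorithm with the weights reduced by $\psi$. Add $\psi$ back to the final keys and take the minimum over the copies of each vertex.

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
Build $\Gaux$ and $\psi$, set $\Phi=0$, and perform $q=\lfloor d/\delta\rfloor+1$ passes. A pass consists of a sweep followed by one relaxation of every edge of $G[S]$, as in the hybrid algorithm of~\cite{DI17}. We keep the predecessor pointers of all passes. Each label $\Phi(v)$ is then the $c$-weight of a recorded walk ending at $v$, which can be listed in $\OO(qI)$ time.

If a label is below $-2|S|$ after some pass, we stop. No simple path in $G[S]$ has weight that small, so cycle erasure on the recorded walk finds a negative cycle. Otherwise the labels are in the range required by the next sweep.

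Suppose that all $q$ passes are completed. We claim that
\begin{equation}\label{eq:short-walks}
 \Phi(v)\le c(P)\quad\text{for every walk $P$ in $G[S]$ that ends at $v$ and has $\ell(P)\le d$.}
\end{equation}
Divide $P$ greedily into blocks of length at most $\delta$, with one edge between consecutive blocks. Each block other than the last has length more than $\delta$ when taken together with the edge after it. Hence there are at most $q$ blocks, and each follows $\calY$. The sweep of pass $t$ propagates the label along block $t$, and the subsequent relaxation propagates it across the next edge. This proves \eqref{eq:short-walks}.

If $\Phi$ is valid, return it. Otherwise some edge $(u,v)$ has $\Phi(u)+c(u,v)<\Phi(v)$. Append this edge to the walk recorded for $u$ and apply cycle erasure. We obtain a negative cycle or a simple path $P$ ending at $v$ with $c(P)<\Phi(v)\le0$. In the second case, \eqref{eq:short-walks} implies $\ell(P)>d$. The total time is $\OO(\lambda I+qI)$.
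\end{proof}

\section{Decomposition and boundary repair}\label{sec:decomp}

In this section we fix an instance $(X,d)$ with $d\ge2$ and $M=M(X)\ge4$, and write $H=\bar G[X]$.

\begin{theorem}[Decomposition]\label{thm:decomp}
In $\OO(\lambda M)$ time we can compute a family of child instances $(Y,d_Y)$, whose vertex sets are the parts of a partition of $X$ and at most one further subset of $X$. Each child satisfies one of the following:
\begin{itemize}[leftmargin=*,itemsep=3pt,topsep=5pt]
\item $d_Y=\min\{d,2|Y|\}$;
\item $d_Y=\min\{\lfloor d/2\rfloor,2|Y|\}$ and $\wdiam_H(Y)\le d/4$.
\end{itemize}
Moreover,
\[
 \Pi_X:=\Psi(X,d)-\sum_Y\Psi(Y,d_Y)\ge\frac{M}{8\lambda}.
\]
\end{theorem}

\begin{theorem}[Reconstruction]\label{thm:reconstruction}
Given solutions for the children in Theorem~\ref{thm:decomp}, we can find a solution for $X$ or a $d$-certificate in $G[X]$ in time $\OO(\lambda^2\Pi_X)$.
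\end{theorem}

\subsection{Construction overview}

We first compute a \emph{layering} of $X$. This is a sequence of cuts with wide shells, in which the exact position of the cuts is left open. A single threshold then fixes all the positions and determines the parts. The additional child is a very thin strip around the cuts.

Section~\ref{sec:layerings} defines layerings and shows that their strips give padded covers. Section~\ref{sec:threshold} chooses the threshold. Sections~\ref{sec:balls} and~\ref{sec:construction} build the layering and prove Theorem~\ref{thm:decomp}, and Section~\ref{sec:reconstruction} proves Theorem~\ref{thm:reconstruction}. We use the parameters
\[
 J=\lceil\log\log M\rceil,\qquad \Delta=d/16,\qquad \kappa=3J+10,\qquad K=2^\kappa.
\]
Note that $1\le J\le\lambda$ and $2^{J-1}<\log M\le2^J$. All radii and function values below are rationals with $\OO(\log n)$-bit numerators and denominators.

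\subsection{Layerings}\label{sec:layerings}

\begin{definition}[Ramp]
Let $U\subseteq X$ and $\delta>0$. A function $h:U\to[0,1]$ is an \emph{outward $\delta$-ramp} if $h(v)\le h(u)+\ell(u,v)/\delta$ for every edge $(u,v)$ of $H[U]$. It is an \emph{inward $\delta$-ramp} if instead $h(u)\le h(v)+\ell(u,v)/\delta$ for every such edge. Its \emph{core} is $\{v:h(v)=0\}$, and its \emph{shell} is $\{v:0<h(v)<1\}$.
\end{definition}

\begin{definition}[Layering]
A \emph{$\delta$-layering} of $X$ is a sequence $(h_1,\ldots,h_k)$ with $k\le M$, in which $h_i$ is a $\delta$-ramp of either direction on a set $U_i$. Here $U_1=X$, and $U_{i+1}$ is $U_i$ without the core of $h_i$. The \emph{shell mass} $D$ is the sum of the masses of the $k$ shells.
\end{definition}

A ramp is stored by listing the vertices where it is less than $1$, with their values. The cores are disjoint, so a layering takes $\OO(M+D)$ space.

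Fix a \emph{threshold} $x\in(0,1)$. Put $R_1=X$ and
\[
 C_i=\{v\in R_i:h_i(v)\le x\},\qquad R_{i+1}=R_i\setminus C_i.
\]
By induction $R_i\subseteq U_i$, so these sets are well defined. The nonempty sets among $C_1,\ldots,C_k,R_{k+1}$ are the \emph{parts} at threshold $x$. For $0<\eps<\min\{x,1-x\}$, define the \emph{strips} and their union by
\[
 T_i(\eps)=\{v\in R_i:x-\eps<h_i(v)\le x+\eps\},\qquad S_\eps=\bigcup_iT_i(\eps).
\]
The sets $S_\eps$ increase with $\eps$. We bound their masses through
\begin{equation}\label{eq:strip-mass}
 F_x(\eps):=\sum_iM(\{v\in U_i:x-\eps<h_i(v)\le x+\eps\})\ge\sum_iM(T_i(\eps))\ge M(S_\eps).
\end{equation}
Only shell vertices contribute to this sum, so $F_x(\eps)\le D$.

\begin{lemma}[Strip cover]\label{lem:strip-cover}
The parts and the strips $T_i(\eps)$ can be arranged into an $\eps\delta$-padded ordered cover $\calY_\eps$ of $X$. This cover can be listed in $\OO(M+D)$ time.
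\end{lemma}
\begin{proof}
Start with the list $(R_1)$. For $i=1,\ldots,k$, replace the entry $R_i$ by
\[
 (R_{i+1},T_i(\eps),C_i)\quad\text{if $h_i$ is outward},\qquad
 (C_i,T_i(\eps),R_{i+1})\quad\text{if $h_i$ is inward}.
\]
One scan through the stored ramps produces the final list.

If a walk follows the current list, then the positions assigned to $R_i$ form a subwalk in $G[R_i]$. It therefore suffices to show that every walk $(v_0,\ldots,v_r)$ in $G[R_i]$ of length at most $\eps\delta$ follows the triple that replaces $R_i$.

Suppose that $h_i$ is outward. If no position in $C_i$ comes before a position in $R_{i+1}$, then the walk follows $(R_{i+1},C_i)$. Otherwise let $p$ be the first position in $C_i$ and let $p'>p$ be the last position in $R_{i+1}$. For $p\le t\le p'$, the ramp inequality gives
\[
 h_i(v_t)\le h_i(v_p)+\eps\le x+\eps,\qquad
 h_i(v_t)\ge h_i(v_{p'})-\eps>x-\eps.
\]
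Thus the walk lies in $R_{i+1}$ before position $p$, in $T_i(\eps)$ from $p$ to $p'$, and in $C_i$ afterward. The inward case follows by reversing all edges.
\end{proof}

\subsection{Choosing the threshold}\label{sec:threshold}

Boundary repair uses the relative widths $\calE=\{1/K,2/K,4/K,\ldots,1/8\}$. One threshold makes the strips light at all these widths, on average.

\begin{lemma}[Threshold]\label{lem:threshold}
Given a layering with shell mass $D\le2M$, we can find in $\OO(M)$ time a threshold $x\in(1/4,3/4]$ such that
\begin{equation}\label{eq:threshold}
 \sum_{\eps\in\calE}F_x(\eps)/\eps\le4\kappa D.
\end{equation}
\end{lemma}
\begin{proof}
The candidates are the $K/2$ multiples of $1/K$ in $(1/4,3/4]$. Fix $\eps\in\calE$. A vertex $v$ in the shell of $h_i$ contributes to the $i$th term of $F_x(\eps)$ exactly when $h_i(v)-\eps\le x<h_i(v)+\eps$. This holds for at most $2\eps K$ candidates. The average of $F_x(\eps)/\eps$ over the candidates is therefore at most $4D$. Since $|\calE|\le\kappa$, some candidate satisfies \eqref{eq:threshold}.

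To find it, accumulate the masses of the shell vertices in a histogram indexed by $\lceil Kh_i(v)\rceil$. With prefix sums, each $F_x(\eps)$ takes constant time. The total time is $\OO(M+D+\kappa K)=\OO(M)$, because $K=\OO(\log^3M)$.
\end{proof}

\subsection{Ball growing}\label{sec:balls}

Balls are grouped into \emph{classes} $1,\ldots,J$, with class $1$ containing the largest. For $0\le j\le J$, put
\[
 \mu_j=M/2^{2^j},\qquad \rho_j=(1-j/J)\Delta,\qquad \delta_j=\frac{\Delta}{2^{j+2}J}.
\]
A ball of class $j$ will have mass between $\mu_j$ and $\mu_{j-1}$ and radius between $\rho_j$ and $\rho_{j-1}$. We have $\mu_0=M/2$, $\mu_j\le\mu_{j-1}/2$, and $\mu_J\le1<\mu_{J-1}$.

The construction maintains a list of \emph{accepted} balls. Each has a direction $\sigma\in\{+,-\}$, a class, and a core. Let $Z_j^\sigma$ be the union of the cores of the accepted balls with direction $\sigma$ and class at most $j$. Thus $Z_{j-1}^\sigma\subseteq Z_j^\sigma$. For each direction, every vertex stores the least class of an accepted core containing it, so membership in $Z_j^\sigma$ can be tested in constant time.

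\begin{quote}\small
\textbf{Algorithm 1.} $\Grow(s,\sigma)$, for a vertex $s$ outside all accepted cores.
\begin{enumerate}[label=\arabic*.]
\item For $j=J,J-1,\ldots,1$, start a new Dijkstra search from $s$ in direction $\sigma$ in the graph $H[X\setminus Z_j^\sigma]$. Write $B(r)$ for its ball of radius $r$. Set $r=\rho_j$ and repeat:
\begin{enumerate}[label=(\alph*)]
\item Extend the search to radius $r+\delta_j$. If settling a vertex would bring the settled mass above $\mu_{j-1}$, abandon class $j$ without scanning that vertex.
\item Test whether
\begin{equation}\label{eq:stable}
 M\bigl(B(r+\delta_i)\setminus B(r)\bigr)\le\tfrac14\,2^{j-i}M(B(r))
 \qquad\text{for all $i$ with $j\le i\le J$}.
\end{equation}
If so, return a ball of class $j$ with \emph{core} $B(r)$ and \emph{pad} $B(r+\delta_j)$, together with $r$ and the distances in the pad.
\item Otherwise let $i$ be the least index violating \eqref{eq:stable}, and increase $r$ by $\delta_i$.
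\end{enumerate}
\item If class $1$ is abandoned, report \emph{heavy}.
\end{enumerate}
\end{quote}

\begin{lemma}[Ball growing]\label{lem:grow}
$\Grow(s,\sigma)$ does one of the following:
\begin{itemize}[leftmargin=*,itemsep=3pt,topsep=5pt]
\item It returns a ball of some class $j$ in $\OO(\lambda b)$ time, where $b$ is the mass of the core. The pad has mass at most $\mu_{j-1}$.
\item It reports heavy in $\OO(\lambda M)$ time, and $M(B_H^\sigma(s,\Delta))>M/2$.
\end{itemize}
\end{lemma}
\begin{proof}
We show that $M(B(\rho_j))\ge\mu_j$ whenever class $j$ is started. For $j=J$ this holds because the ball contains $s$ and $\mu_J\le1$.

Assume that it holds for class $j$. An increase of $r$ by $\delta_i$ multiplies $M(B(r))$ by more than $1+\delta_i/(4\delta_j)\ge2^{\delta_i/(4\delta_j)}$. After such an increase, $B(r)$ consists of settled vertices, so its mass is at most $\mu_{j-1}$. Hence at all times
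\[
 \frac{r-\rho_j}{4\delta_j}\le\log\frac{\mu_{j-1}}{\mu_j}=2^{j-1},
 \qquad\text{and so}\qquad
 r+\delta_j\le\rho_j+2^{j+2}\delta_j=\rho_{j-1}.
\]
If class $j$ is abandoned, it follows that the ball of radius $\rho_{j-1}$ in $H[X\setminus Z_j^\sigma]$ has mass greater than $\mu_{j-1}$. The ball of the same radius in the supergraph $H[X\setminus Z_{j-1}^\sigma]$ is at least as large. For $j>1$, this is the claim for class $j-1$. For $j=1$, it is the asserted bound in the heavy case.

For the running time, keep the settled vertices in order of distance, with prefix sums of their masses. Keep one pointer into this list for $r$ and one for each $r+\delta_i$. The pointers only advance, and every failed test adds a vertex to $B(r)$. The tests therefore cost $\OO(J)$ per settled vertex. If a class settles mass $z$, it takes $\OO(\lambda(1+z))$ time in all, including the time to clear its data structures.

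An abandoned class $i$ thus costs $\OO(\lambda\mu_{i-1})$. Suppose that a ball of class $j$ is returned. Its core has mass $b\ge\mu_j$, so the abandoned classes cost $\OO(\lambda\sum_{i>j}\mu_{i-1})=\OO(\lambda b)$. Class $j$ settles exactly the pad, whose mass is at most $\mu_{j-1}$ by step (a) and at most $5b/4$ by \eqref{eq:stable}. If every class is abandoned, the total cost is $\OO(\lambda\mu_0)$.
\end{proof}

\subsection{Construction}\label{sec:construction}

\begin{lemma}[Layering]\label{lem:layering}
In $\OO(\lambda M)$ time we can compute a $\delta$-layering of $X$, with shell mass $D$, and a number $\Gamma$ satisfying
\begin{equation}\label{eq:layering}
 \Gamma\ge\frac{M}{4J},\qquad D\le2\min\{M,\Gamma\},\qquad
 \frac d\delta\,(M+JD)=\OO(J^2\Gamma).
\end{equation}
The layering is labeled light or heavy. For every threshold $x\in(0,1)$, the parts $Y$ satisfy
\begin{equation}\label{eq:credit}
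 \sum_YM(Y)\log\frac{M}{M(Y)}+M(Y_\ast)\ge\Gamma.
\end{equation}
Here $Y_\ast=\emptyset$ in the light case. In the heavy case $Y_\ast=R_{k+1}$, and this set is empty or has weak diameter at most $d/4$ in $H$.
\end{lemma}

Let $A_j^\sigma$ be the total mass of the cores of the accepted balls with direction $\sigma$ and class exactly $j$. These cores are pairwise disjoint, although cores of different classes or directions may intersect.

\begin{quote}\small
\textbf{Algorithm 2.} $\Layer(X,d)$.
\begin{enumerate}[label=\arabic*.]
\item Begin with no accepted balls. While $A_j^\sigma<M/(2J)$ for all $j$ and $\sigma$:
\begin{enumerate}[label=(\alph*)]
\item Let $s$ be the first vertex of $X$ outside all accepted cores.
\item Run $\Grow(s,+)$ and $\Grow(s,-)$, alternating between their elementary steps. If one reports heavy, continue with the other.
\item If either call returns a ball, accept the first one returned and cancel the other call. If both report heavy, return the heavy layering at $s$.
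\end{enumerate}
\item Return the light layering for the pair $(j,\sigma)$ with $A_j^\sigma\ge M/(2J)$.
\end{enumerate}
\end{quote}

The two layerings are defined in the following proof. We write $\clamp(y)=\min\{1,\max\{0,y\}\}$, also for $y=\pm\infty$.

\begin{proof}[Proof of Lemma~\ref{lem:layering}]
At the start of an iteration, the $2J$ numbers $A_j^\sigma$ sum to less than $M$, so the vertex $s$ exists. All such vertices are found by one scan through $X$, since an accepted core contains its center. By Lemma~\ref{lem:grow}, an iteration that accepts a core of mass $b\le M/2$ takes $\OO(\lambda b)$ time. The masses of the accepted cores sum to less than $3M/2$, and at most one iteration ends with two heavy reports. The loop therefore takes $\OO(\lambda M)$ time.

\medskip\noindent\emph{Heavy case.}
Both $B_H^+(s,\Delta)$ and $B_H^-(s,\Delta)$ have mass greater than $M/2$. Set $\delta=\Delta$ and $\Gamma=M$. With two more Dijkstra searches, compute
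\[
 h_1(v)=\clamp\bigl(2-\dist_H(s,v)/\Delta\bigr),\qquad
 h_2(v)=\clamp\bigl(2-\dist_H(v,s)/\Delta\bigr)
\]
on $U_1$ and $U_2$, respectively. By the triangle inequality, $h_1$ is an inward $\Delta$-ramp and $h_2$ is an outward one. Since $D\le2M$ and $d/\delta=16$, the bounds \eqref{eq:layering} hold.

Fix a threshold. The set $C_1$ is disjoint from $B_H^+(s,\Delta)$, and $C_2$ is disjoint from $B_H^-(s,\Delta)$. Both therefore have mass below $M/2$. Both ramps are positive on $Y_\ast=R_3$, so each vertex of this set is within distance $2\Delta$ from $s$ and to $s$. Its weak diameter is thus at most $4\Delta=d/4$. Each part contributes at least its own mass to the left side of \eqref{eq:credit}, which proves that inequality.

\medskip\noindent\emph{Light case.}
Let $(j,\sigma)$ be the pair that ended the loop, and put
\[
 A=A_j^\sigma\ge\frac{M}{2J},\qquad \delta=\delta_j,\qquad \Gamma=2^{j-2}A.
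\]
Only one counter changed in the last iteration, so $A_{j'}^\sigma\le A$ for every $j'$. Also $A\le M$.

Keep the accepted balls with direction $\sigma$ and class at most $j$, in their order of acceptance. Let $U_i$ be $X$ without the cores of the first $i-1$ kept balls. Suppose that the $i$th kept ball has class $j'$ and radius $r_i$. Let $f_i$ be the distance from its center if $\sigma=+$, or to its center if $\sigma=-$, in the graph where it was grown. That graph was obtained from $H$ by deleting earlier cores with direction $\sigma$ and class at most $j'\le j$. All of these were kept, so the graph contains $H[U_i]$. Consequently
\[
 h_i(v)=\clamp\bigl((f_i(v)-r_i)/\delta\bigr)\qquad(v\in U_i)
\]
is a $\delta$-ramp, outward for $\sigma=+$ and inward for $\sigma=-$. Its core is the intersection of the ball's core with $U_i$, so these ramps form a layering. Since $\delta\le\delta_{j'}$, the ramp equals $1$ outside the ball's pad. The whole layering can thus be read from the stored pads in $\OO(M)$ time.

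Apply \eqref{eq:stable} to this ball of class $j'$ at width $\delta_j$. It shows that the shell of $h_i$ has mass at most $2^{j'-j}/4$ times the mass of the ball's core. Summing over the kept balls gives
\begin{equation}\label{eq:light-shells}
 D\le\frac14\sum_{j'\le j}2^{j'-j}A_{j'}^\sigma\le\frac A2.
\end{equation}
Since $\Gamma\ge A/2$, the first two bounds in \eqref{eq:layering} follow. For the third, $d/\delta=2^{j+6}J$ and $M\le2JA$, so
\[
 \frac d\delta\,(M+JD)\le2^{j+6}J\cdot\frac52JA=640J^2\Gamma.
\]

It remains to prove \eqref{eq:credit}. Let $X'$ consist of the vertices that lie in the core of a kept ball of class exactly $j$ and in no shell of the layering. By \eqref{eq:light-shells}, $M(X')\ge A/2$. Let $v\in X'$ lie in the core of the $i$th kept ball, which has class $j$. That ball was grown after deleting the cores of all earlier kept balls, so $v\in U_i$. Thus $h_i(v)=0$. For $i'<i$, the vertex $v$ is in neither the core nor the shell of $h_{i'}$, so $h_{i'}(v)=1$. Hence $v\in C_i$ for every threshold.

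The part $C_i$ is contained in a pad of class $j$, so $\log(M/M(C_i))\ge\log(M/\mu_{j-1})=2^{j-1}$. All terms on the left side of \eqref{eq:credit} are nonnegative, so their sum is at least $2^{j-1}M(X')\ge\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Compute a layering by Lemma~\ref{lem:layering} and a threshold $x$ by Lemma~\ref{lem:threshold}. The children are the parts at threshold $x$ and, if it is nonempty, the \emph{repair set} $S=S_{1/K}$. The part $Y_\ast$, if present, receives the parameter $\min\{\lfloor d/2\rfloor,2|Y_\ast|\}$. Every other child $Y$ receives $\min\{d,2|Y|\}$. The total time is $\OO(\lambda M)$.

The masses of the parts sum to $M$, so \eqref{eq:credit} gives
\[
 \Psi(X,d)-\sum_{Y\text{ a part}}\Psi(Y,d_Y)
 \ge\sum_{Y\text{ a part}}M(Y)\log\frac{M}{M(Y)}+M(Y_\ast)\ge\Gamma.
\]
By \eqref{eq:strip-mass} and \eqref{eq:threshold}, the repair set has mass at most $4\kappa D/K\le8\kappa M/K$. Also $\log(d_SM(S))\le\log(2M^2)\le3\cdot2^J$. Therefore
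\[
 \Psi(S,d_S)\le\frac{24(3J+10)}{2^{2J+10}}\,M\le\frac{M}{8J}\le\frac\Gamma2,
\]
where the middle step uses $192J(3J+10)\le2^{2J+10}$, which holds for all integers $J\ge1$. We conclude that
\begin{equation}\label{eq:gain}
 \Pi_X\ge\frac\Gamma2\ge\frac{M}{8J}\ge\frac{M}{8\lambda}.\qedhere
\end{equation}
\end{proof}

\subsection{Reconstruction}\label{sec:reconstruction}

\begin{proof}[Proof of Theorem~\ref{thm:reconstruction}]
We are given solutions for the parts and for $S_{1/K}$. For $\eps=1/K,2/K,\ldots,1/16$ in turn, we use the solution for $S_\eps$ to obtain one for $S_{2\eps}$.

Intersect each member of the cover $\calY_\eps$ from Lemma~\ref{lem:strip-cover} with $S_{2\eps}$. The result is an $\eps\delta$-padded ordered cover of $S_{2\eps}$. Each of its members is a subset of a part or of $S_\eps$, so it already has a solution. The parts are disjoint, so by \eqref{eq:strip-mass} the incidence mass is at most
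\[
 M(S_{2\eps})+F_x(\eps)\le2F_x(2\eps).
\]
Theorem~\ref{thm:merge} now yields a solution for $S_{2\eps}$, or a $d$-certificate, in time
\[
 \OO\!\left(F_x(2\eps)\Bigl(\frac{d}{\eps\delta}+\lambda\Bigr)\right)
 =\OO\!\left(\frac{F_x(2\eps)}{2\eps}\Bigl(\frac d\delta+\lambda\Bigr)\right).
\]
By \eqref{eq:threshold}, these times sum to $\OO(JD(d/\delta+\lambda))$.

Once $S_{1/8}$ is solved, every member of $\calY_{1/8}$ has a solution. This cover of $X$ is $(\delta/8)$-padded and has incidence mass at most $M+D\le3M$. One more merge gives a solution for $X$, or a $d$-certificate, in $\OO(M(d/\delta+\lambda))$ time. If any merge finds a certificate, we stop and return it; it lies in $G[X]$.

Listing the $\OO(J)$ covers and restricting the solutions takes $\OO(JM)$ time. The total is therefore
\[
 \OO\!\left(\frac d\delta\,(M+JD)+\lambda M+\lambda JD\right)=\OO(\lambda^2\Gamma)=\OO(\lambda^2\Pi_X),
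\]
by \eqref{eq:layering} and \eqref{eq:gain}.
\end{proof}

\section{Shortest paths}\label{sec:sssp}

\begin{theorem}[One scaling step]\label{thm:one-scale}
A scaling step can be performed deterministically in $\OO(\lambda^2M_0\log M_0)$ time.
\end{theorem}

\subsection{Algorithm}

Call an instance $(X,d)$ \emph{admissible} if $d=2|X|$ or $\wdiam_{\bar G}(X)\le d/2$. We run the following procedure on the admissible instance $(V,2n)$. The entire computation stops as soon as a cycle of negative $a$-weight is found.

\begin{quote}\small
\textbf{Algorithm 3.} $\Solve(X,d)$.
\begin{enumerate}[label=\arabic*.]
\item If $d=1$ or $M(X)<4$, inspect the edges of $G[X]$. If none has negative $c$-weight, return the zero potential. Otherwise extend such an edge to a cycle of negative $a$-weight.
\item Compute the children by Theorem~\ref{thm:decomp} and call $\Solve$ on each.
\item Apply Theorem~\ref{thm:reconstruction}. Return the solution for $X$, or convert the certificate by Lemma~\ref{lem:certificate}.
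\end{enumerate}
\end{quote}

\subsection{Correctness}

Every child $(Y,d_Y)$ of an admissible instance $(X,d)$ is admissible. This is immediate if $d_Y=2|Y|$. If $d_Y=d<2|Y|$, then $d\ne2|X|$, so $Y\subseteq X$ has weak diameter at most $d/2$. In the remaining case, $d_Y=\lfloor d/2\rfloor$ and $\wdiam_{\bar G}(Y)\le\wdiam_H(Y)\le d/4$. Distances are integers, so $2\wdiam_{\bar G}(Y)\le\lfloor d/2\rfloor$.

\begin{lemma}[Converting a certificate]\label{lem:certificate}
If $(X,d)$ is admissible, a $d$-certificate in $G[X]$ can be turned into a cycle of negative $a$-weight in $\OO(\lambda M_0)$ time.
\end{lemma}
\begin{proof}
A cycle of negative $c$-weight already qualifies, since $a<c$. Let $P$ be a simple path with $c(P)<0$ and $\ell(P)>d$. Its negative edges have total $c$-weight below $-d$, and each has $c$-weight at least $-2$. Hence $|P|>d/2$. As $|P|<|X|$, we have $d\ne2|X|$, and admissibility gives $\wdiam_{\bar G}(X)\le d/2$. Moreover,
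\[
 a(P)=c(P)-|P|<-d/2.
\]
A Dijkstra search in $\bar G$ finds a path $Q$ from the last vertex of $P$ to its first, with $a(Q)\le\ell(Q)\le d/2$. The closed walk formed by $P$ and $Q$ has negative $a$-weight, and cycle erasure finds a negative cycle in it.
\end{proof}

Suppose that step 1 finds an edge $(u,v)$ of negative $c$-weight. Both endpoints have mass at least $2$, so $M(X)\ge4$ and therefore $d=1$. Admissibility then forces $\wdiam_{\bar G}(X)=0$. A Dijkstra search finds a path of length $0$ from $v$ to $u$, which together with the edge forms a cycle of negative $a$-weight.

We show below that the recursion is finite. By induction, each call then returns a solution for its vertex set or finds a cycle of negative $a$-weight. At the root, either outcome completes the scaling step.

\subsection{Running time}

\begin{proof}[Proof of Theorem~\ref{thm:one-scale}]
At any moment, consider the tree of instances created so far. Call an instance internal if it has been decomposed. The decreases $\Pi_X$ telescope, and $\Psi$ is nonnegative at the leaves, so
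\[
 \sum_{X\text{ internal}}\Pi_X\le\Psi(V,2n)=\OO(M_0\log M_0).
\]
Each term is at least $1/(2\lambda)$ by Theorem~\ref{thm:decomp}, so the recursion is finite.

Decomposing an internal instance takes $\OO(\lambda M(X))=\OO(\lambda^2\Pi_X)$ time. Its children have total mass at most $2M(X)$, so the same bound covers creating them and running step 1 on them. Reconstruction takes $\OO(\lambda^2\Pi_X)$ time by Theorem~\ref{thm:reconstruction}. At most one negative cycle is constructed, in $\OO(\lambda M_0)$ time. Summing over the internal instances proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $M_0=\OO(m)$, $\log M_0=\OO(\log n)$, and $\lambda=\OO(\log\log n)$. By Theorem~\ref{thm:one-scale}, each scaling step takes $\OO(m\log n\,(\log\log n)^2)$ time. Lemma~\ref{lem:scaling} uses $\OO(\log(nW))$ such steps, and no part of the algorithm is randomized.
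\end{proof}

\begin{thebibliography}{BNWN25}\small

\bibitem[BCF23]{BCF23}
K.~Bringmann, A.~Cassis, and N.~Fischer.
Negative-weight single-source shortest paths in near-linear time: Now faster!
In \emph{FOCS}, 2023. arXiv:2304.05279.

\bibitem[BNWN25]{BNWN25}
A.~Bernstein, D.~Nanongkai, and C.~Wulff-Nilsen.
Negative-weight single-source shortest paths in near-linear time.
\emph{Communications of the ACM}, 68(2):87--94, 2025. arXiv:2203.03456.

\bibitem[DI17]{DI17}
Y.~Dinitz and R.~Itzhak.
Hybrid Bellman--Ford--Dijkstra algorithm.
\emph{Journal of Discrete Algorithms}, 42:35--44, 2017.

\bibitem[Dia69]{Dia69}
R.~B. Dial.
Algorithm 360: Shortest-path forest with topological ordering.
\emph{Communications of the ACM}, 12(11):632--633, 1969.

\bibitem[Duo26]{Duo26}
K.~Duong.
Size-sensitive padded decompositions for faster deterministic negative-weight shortest paths.
arXiv:2609.05590, 2026.

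\bibitem[FHL+25]{FHL+25}
N.~Fischer, B.~Haeupler, R.~Latypov, A.~Roeyskoe, and A.~L. Sulser.
A simple parallel algorithm with near-linear work for negative-weight single-source shortest paths.
In \emph{SOSA}, 2025.

\bibitem[Fin24]{Fin24}
J.~T. Fineman.
Single-source shortest paths with negative real weights in $\tilde O(mn^{8/9})$ time.
In \emph{STOC}, 2024.

\bibitem[Gol95]{Gol95}
A.~V. Goldberg.
Scaling algorithms for the shortest paths problem.
\emph{SIAM Journal on Computing}, 24(3):494--504, 1995.

\bibitem[GT89]{GT89}
H.~N. Gabow and R.~E. Tarjan.
Faster scaling algorithms for network problems.
\emph{SIAM Journal on Computing}, 18(5):1013--1036, 1989.

\bibitem[HJS26]{HJS26}
B.~Haeupler, Y.~Jiang, and T.~Saranurak.
Deterministic negative-weight shortest paths in nearly linear time via path covers.
arXiv:2511.08551.

\bibitem[HLLZ26]{HLLZ26}
I.~M. Hair, G.~Z. Li, J.~Li, and J.~Zhang.
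Bellman-Ford in almost-linear time.
arXiv:2607.19346, 2026.

\bibitem[KS26]{KS26}
S.~Khanna and J.~Song.
An $n^{2+o(1)}$ time algorithm for single-source negative weight shortest paths.
arXiv:2602.16638, 2026.

\bibitem[Li26]{Li26}
J.~Li.
Deterministic padded decompositions and negative-weight shortest paths.
arXiv:2511.07859.

\bibitem[LLZ26]{LLZ26}
G.~Z. Li, J.~Li, and J.~Zhang.
Bellman-Ford in almost-linear time for dense graphs.
arXiv:2602.16153, 2026.

\bibitem[LMR26]{LMR26}
J.~Li, C.~Mowry, and S.~Rao.
Faster negative-weight shortest paths and directed low-diameter decompositions.
arXiv:2510.22721.

\bibitem[Sey95]{Sey95}
P.~D. Seymour.
Packing directed circuits fractionally.
\emph{Combinatorica}, 15(2):281--288, 1995.

\bibitem[Tho04]{Tho04}
M.~Thorup.
Integer priority queues with decrease key in constant time and the single source shortest paths problem.
\emph{Journal of Computer and System Sciences}, 69(3):330--353, 2004.

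\end{thebibliography}

\end{document}
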